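\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Kmat}{\mathbf{K}}
\newcommand{\Ms}{M_{\mathrm{s}}}

\begin{document}

\title{Attaining the noise limit in the machine learning optimization\\ of a quantum gas experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how quickly a machine learner can improve a noisy experiment with many settings, in the Gaussian Process model used to optimize the production of Bose-Einstein condensates (BECs). Let $\sigma$ be the ratio of the measurement noise to the prior spread of the cost, and let $\kappa<1$ solve $\kappa-1-\ln\kappa=\ln(1+\sigma^2)$. We prove that, to leading order, no learner can improve the expected cost by more than $\sqrt{\kappa n}$ prior standard deviations in $n$ experimental sequences. An explicit learner attains this limit at every noise level, provided that $n$ does not exceed the number of sensitive settings. It requires no training set and no matrix inversion. The limit rests on a sharp inequality for the gradient information in an arbitrary set of noisy measurements. This inequality also determines the error function of local Bayesian optimization, to within an additive constant, for batches no larger than the dimension. Our results are theoretical, and no experiment or simulation is reported.
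\end{abstract}

\section{Introduction}

Online machine learning has become a common way to tune an experiment that has too many settings to be scanned. It is particularly useful in the production of a Bose-Einstein condensate (BEC), where tens of currents, frequencies and timings act together, and each trial can take a minute and returns one noisy number~\cite{Wigley,Tranter}. Barker \textit{et al}~\cite{Barker} optimized laser cooling and evaporative cooling together and quadrupled their atom number. Gaussian Process (GP) regression was the fastest of the three learners that they compared. With $M=35$ settings it converged in 47 sequences, after a training set of $2M=70$. Later experiments have shortened the production of a BEC to less than a second~\cite{Vendeiro}, applied reinforcement learning~\cite{Milson} and benchmarked nine optimizers, the best of them at several noise levels~\cite{Anton}.

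Such comparisons identify the best of the learners tested, but cannot show how much faster another might be. The standard theory of GP optimization does not answer this either. Its regret bounds~\cite{Srinivas} require the information gain to be small compared with the number of sequences $n$, which fails while the parameter space contains more than $n$ nearly uncorrelated points. A guarantee designed for large domains exists, but the fraction of the optimum that it promises grows only as $\sqrt{\ln n}$~\cite{Wuthrich}.

Recently, attention has turned to local methods, which estimate a gradient and follow it~\cite{Muller}. The closest work to ours is that of Wu \textit{et al}~\cite{Wu}. They observed numerically that local search reaches surprisingly good values of a high-dimensional GP, and proved convergence to a stationary point. Their rates depend on an `error function', the smallest uncertainty in the gradient that a batch of noisy measurements can leave. They regarded its evaluation as intractable and bounded it using central differences. Von Rohr \textit{et al}~\cite{Rohr} have sharpened these bounds for batches much larger than the dimension. Benning and D\"oring~\cite{Benning} described the progress of methods that are given exact gradients. None of these works determines the best value that can be reached with a given number of noisy measurements.

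In this paper, we determine that value to leading order, including the constant, in the GP model of~\cite{Barker}. The result covers every noise level and every large budget up to the number of sensitive settings. It replaces a ranking of particular learners by a limit on all of them, together with a learner that attains the limit. We also evaluate the error function for batches up to the dimension, where half as many measurements suffice as in the bound of~\cite{Wu}.

We describe the model in section~\ref{sec:problem} and the learners in section~\ref{sec:methods}. Section~\ref{sec:results} presents the limit, its attainment and its consequences for training sets and repeated measurements. The two longer proofs are given in the appendices.

\section{The optimization problem}
\label{sec:problem}

\subsection{Modelling the cost}

Following~\cite{Barker}, we normalize each setting $\mathbf X[k]$ to the range $[0,1]$ and model the cost as a GP with a constant mean and the kernel
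\[
\exp\Big\{-\frac12\sum_{k=1}^M\eta_k\big(\mathbf X[k]-\mathbf X'[k]\big)^2\Big\}.
\]
The parameters $\eta_k$ measure the sensitivity to each setting, and we take them to be known. In the coordinates $x[k]=\sqrt{\eta_k}\,(\mathbf X[k]-\tfrac12)$, the allowed settings form a box $\mathcal X$, centred on the origin, with half-widths $\sqrt{\eta_k}/2$ and half-diagonal $L=\frac12(\sum_k\eta_k)^{1/2}$.

Let $f(x)$ be the amount by which the cost lies below its prior mean, in units of its prior standard deviation. Then $f$ is a centred GP with kernel
\begin{equation}
K(x,x')=\exp\big(-\tfrac12|x-x'|^2\big),
\end{equation}
which we regard as defined on all of $\mathbb R^M$. The $i$-th sequence is run at a point $z_i\in\mathcal X$ and returns $y_i=f(z_i)+\sigma\varepsilon_i$. The $\varepsilon_i$ are independent standard normal variables and $\sigma>0$.

\subsection{Measuring the progress of a learner}

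A learner chooses each $z_i$ using the earlier results and, if it wishes, independent randomness. After $n$ sequences it recommends a point $\hat x\in\mathcal X$, which need not have been tested. We call $\E f(\hat x)$ its gain, and write $G_n$ for the supremum of the gain over all learners. No limit is placed on computation, so Differential Evolution, neural networks and GP regression with any acquisition rule are all included. If the cost is minus the logarithm of the atom number, the gain is proportional to the expected increase in that logarithm.

The noise enters our results through the number $\kappa=\kappa(\sigma^2)\in(0,1)$ defined by
\begin{equation}
\kappa-1-\ln\kappa=\ln(1+\sigma^2).
\label{eq:kappa}
\end{equation}
Throughout, we write
\begin{equation}
t=1-\kappa,\qquad a=1+\sigma^2-e^{-t}=te^{-t}/\kappa ,
\label{eq:ta}
\end{equation}
where the last equality follows from $(1+\sigma^2)\kappa e^t=1$.

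To interpret $\kappa$, consider a measurement at distance $\sqrt u$ from a point where $f$ is known. Its variance is $1+\sigma^2-e^{-u}$, of which $ue^{-u}$ is due to the slope at that point. A short displacement is swamped by noise, and a long one by curvature. Since $\kappa(1+\sigma^2)e^u=e^{u-t}\ge\kappa+u$, the best compromise is
\begin{equation}
\max_{u\geq 0}\frac{ue^{-u}}{1+\sigma^2-e^{-u}}=\kappa ,\qquad\text{attained at }u=t.
\label{eq:max}
\end{equation}
For $\sigma=0.1$, $0.3$ and $1$, equation~\eqref{eq:kappa} gives $\kappa\approx0.87$, $0.64$ and $0.23$. For weak noise $\kappa=1-\sqrt2\,\sigma+O(\sigma^2)$, and for strong noise $\kappa\sim1/(e\sigma^2)$.

\section{Optimization methods}
\label{sec:methods}

\subsection{Gaussian Process regression}

Whatever learner is used, its gain can be expressed through GP regression~\cite{Rasmussen}. Let $m_i$ and $k_i$ be the posterior mean and covariance after $i$ sequences. They obey
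\begin{equation}
m_i=m_{i-1}+Z_iw_i,\qquad k_i=k_{i-1}-w_i\otimes w_i,\qquad
w_i(x)=\frac{k_{i-1}(x,z_i)}{\sqrt{k_{i-1}(z_i,z_i)+\sigma^2}} .
\label{eq:update}
\end{equation}
The function $w_i$ is known before the $i$-th result. The normalized residual $Z_i$ is standard normal and independent of the past. The gain equals $\E\, m_n(\hat x)$.

Let $H$ be the reproducing kernel Hilbert space of $K$ and let $\phi(x)=K(x,\cdot)$, so that $h(x)=\langle h,\phi(x)\rangle$ for $h\in H$. Differentiating $K$ shows that $\phi(x),\partial_1\phi(x),\dots,\partial_M\phi(x)$ are orthonormal. It also shows that second derivatives of $\phi$ along unit vectors have norm at most $\sqrt3$. Hence $h$ and $\nabla h$ have Lipschitz constants at most $\|h\|$ and $\sqrt3\|h\|$.

Let $\Phi:\mathbb R^n\to H$ have columns $\phi(z_i)$, and let $\Kmat=\Phi^*\Phi$ be the kernel matrix. Comparing two expressions for $K-k_n$ gives
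\begin{equation}
\sum_{i=1}^n w_i\otimes w_i=\Phi(\Kmat+\sigma^2I)^{-1}\Phi^*\preceq I ,
\label{eq:bessel}
\end{equation}
where $\preceq$ is the positive semidefinite order. The trace of this operator is at most $n/(1+\sigma^2)$, by Jensen's inequality and $\Tr\Kmat=n$. This gives the elementary bound
\begin{equation}
G_n\le\E\|m_n\|\le\sqrt{n/(1+\sigma^2)} .
\label{eq:elementary}
\end{equation}
We shall see that $1/(1+\sigma^2)$ overestimates the true constant by a factor $e^t$.

\subsection{Orthogonal probing}
\label{sec:probing}

Our learner uses $B$ rounds of $p\ge2$ sequences, and $Bp$ orthonormal directions $e_{b,j}$ that are fixed in advance. It starts at $c_1=0$. Round $b$ has three steps.
\begin{enumerate}
\item Measure once at each of the points $c_b+\sqrt t\,e_{b,j}$, for $j=1,\dots,p$.
\item Subtract the average of these $p$ results from each, obtaining a vector $\tilde y_b$. Set $\theta_b=\tilde y_b/|\tilde y_b|$.
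\item Move to $c_{b+1}=c_b+s_b\sum_j\theta_{b,j}e_{b,j}$, where $s_b^2=\ln(1+1/b)$.
\end{enumerate}
The recommendation is $c_{B+1}$. The learner needs neither the mean nor the scale of the cost, and uses $\sigma$ only to fix the probing distance. Each sequence takes $O(M)$ arithmetic operations.

Alternating gradient estimates with steps is the usual local strategy~\cite{Muller}. Mutually orthogonal steps were used by Subag for spin glasses~\cite{Subag}, and step lengths derived from a GP prior appear in~\cite{RFD}. The particular features here are that each direction is probed once, on one side, at the distance fixed by~\eqref{eq:max}.

\section{Results}
\label{sec:results}

We begin with the optimal gain. We then present the inequality responsible for the upper limit and analyse orthogonal probing. Finally, we examine random training sets and repeated measurements. The letter $C$ denotes an absolute constant.

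\subsection{The optimal gain}

Choose a threshold $\eta>0$ and call a setting sensitive if $\eta_k\ge\eta$. Let $\Ms$ be the number of sensitive settings.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $\sigma>0$, and put $\ell=\ln[n(2+L)]$.

(i) For every $M$ and every choice of the $\eta_k$,
\[
G_n\le\sqrt{\kappa n}+Cn^{5/12}\ell^{1/12}.
\]

(ii) Suppose that $n\le\Ms$, and that either $\eta\ge4$ or $\eta\Ms\ge256(\ln\Ms)^2$. Then orthogonal probing, run within $\mathcal X$, has gain at least
\[
\sqrt{\kappa n}-C\sqrt{\ln n}.
\]
\end{theorem}

Under the hypotheses of (ii), with $\sigma$ fixed, $n\to\infty$ and $\ln(2+L)=o(n)$, it follows that
\begin{equation}
G_n=(1+o(1))\sqrt{\kappa n}.
\end{equation}
In this regime, an improvement of $G$ standard deviations costs $(1+o(1))G^2/\kappa$ sequences. The cost does not depend on the number of settings or on their length scales. Any fixed threshold meets the second condition in (ii) once $\Ms$ is large, including the value $e^{-2}$ used in~\cite{Barker}.

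Part (i) is proved in appendix~\ref{app:adaptive} and part (ii) in section~\ref{sec:attain}.

\subsection{Gradient information}

By~\eqref{eq:update}, the $i$-th sequence reduces the total posterior variance of $\nabla f(c)$ by $|\nabla w_i(c)|^2$. Equation~\eqref{eq:max} suggests a reduction of $\kappa$ per sequence, but it concerns an isolated measurement. A learner could use one measurement to learn the curvature that contaminates others, or cancel curvature by symmetric differences. The next theorem shows that no such arrangement improves the average, even when the point of interest moves.

\begin{theorem}\label{thm:info}
Let $z_1,\dots,z_n\in\mathbb R^M$ be arbitrary, and let $c_1,\dots,c_n\in\mathbb R^M$ take at most $B$ distinct values. Then
\[
\sum_{i=1}^n|\nabla w_i(c_i)|^2\le\kappa n+B(B-1).
\]
\end{theorem}

The proof is in appendix~\ref{app:info}. The inequality is deterministic, so the points $c_i$ may be chosen after all the data have been seen.

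The error function $\mathcal E(n)$ of Wu \textit{et al}~\cite{Wu} is the infimum, over all designs of $n$ points in $\mathbb R^M$, of the total posterior variance of $\nabla f(0)$. Its prior value is $M$.

\begin{corollary}\label{cor:error}
For every $n$ we have $\mathcal E(n)\ge M-\kappa n$. For $1\le n\le M$,
\[
M-\kappa n\le\mathcal E(n)\le M-\kappa(n-1).
\]
\end{corollary}

\begin{proof}
The lower bound is theorem~\ref{thm:info} with $B=1$. For the upper bound, take $z_j=\sqrt t\,e_j$ with orthonormal $e_j$. Then $\Kmat+\sigma^2I=aI+e^{-t}J$, where $J$ is the matrix of ones, and the covariance of $y_j$ with $\nabla f(0)$ is $\sqrt t\,e^{-t/2}e_j$. The variance removed is
$te^{-t}\Tr(aI+e^{-t}J)^{-1}\ge(n-1)te^{-t}/a=\kappa(n-1)$.
\end{proof}

The constant $\kappa$ already appears, written with the Lambert function, in lemma~4 of~\cite{Wu}. That lemma gives $\mathcal E(2M)\le(1-\kappa)M$. Corollary~\ref{cor:error} reaches the same accuracy, up to an additive $\kappa$, with $M$ measurements. It also shows that fewer than $M$ cannot reach $(1-\kappa)M$.

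\subsection{Attaining the limit}
\label{sec:attain}

We first analyse orthogonal probing without the constraint of the box. We write $\chi_q$ for the length of a standard normal vector in $q$ dimensions.

\begin{proposition}\label{prop:probe}
For all $B\ge1$ and $p\ge2$ with $Bp\le M$,
\begin{equation}
\E f(c_{B+1})\ge\sqrt\kappa\;\frac{\E\chi_{p-1}}{\sqrt{B+1}}\sum_{b=1}^B\sqrt{b\ln(1+1/b)} .
\label{eq:probe}
\end{equation}
\end{proposition}

\begin{proof}
The learner uses only the vectors $\tilde y_b$, so we treat these as the data. The directions of round $b$ are orthogonal to $c_b$ and to every earlier probe point. The kernel between $c_b+\sqrt t\,e_{b,j}$ and an earlier probe point is therefore independent of $j$, and such terms cancel when the average is subtracted. Within the round, the results have prior covariance $aI+e^{-t}J$. It follows that, given the earlier rounds, $\tilde y_b$ is centred and normal with covariance $a(I-J/p)$. Thus $|\tilde y_b|$ is distributed as $\sqrt a\,\chi_{p-1}$, and $\theta_b$ is independent of it and uniform on the unit sphere orthogonal to $(1,\dots,1)$.

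For the same reason, the rounds contribute separately to the posterior mean, which is
\begin{equation}
\tilde m(x)=\frac1a\sum_{b,j}\tilde y_{b,j}\,K\big(x,c_b+\sqrt t\,e_{b,j}\big).
\label{eq:mtilde}
\end{equation}
The steps are orthogonal, so $|c_{B+1}-c_b|^2=\ln[(B+1)/b]$ and $(c_{B+1}-c_b)\cdot e_{b,j}=s_b\theta_{b,j}$. At $x=c_{B+1}$, the kernel in~\eqref{eq:mtilde} is therefore
\[
\sqrt{b/(B+1)}\;e^{-t/2}\exp\big(\sqrt t\,s_b\theta_{b,j}\big).
\]
For $\alpha\ge0$, the symmetry $\theta\to-\theta$ gives
$\E\sum_j\theta_je^{\alpha\theta_j}=\E\sum_j\theta_j\sinh(\alpha\theta_j)\ge\alpha$.
The expected contribution of round $b$ is then at least
$\sqrt{te^{-t}/a}\;s_b\sqrt{b/(B+1)}\;\E\chi_{p-1}$. Summing over $b$ and using~\eqref{eq:ta} completes the proof.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}(ii)]
Take $B=\lceil\sqrt{n\ln n}\rceil$ and $p=\lfloor n/B\rfloor$. We may assume that $p\ge2$, since for bounded $n$ the claim holds by recommending the origin. We have $\E\chi_{p-1}\ge\sqrt{p-2}$ and $(p-2)B\ge n-3B$. Also $\sqrt{b\ln(1+1/b)}\ge1-1/(2b)$, so the sum in~\eqref{eq:probe} is at least $B-\frac12(1+\ln B)$. Hence~\eqref{eq:probe} is at least $\sqrt{\kappa n}-C\sqrt{\ln n}$.

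It remains to respect the box. Only the sensitive settings are varied. If $\eta\ge4$, we use their coordinate axes as the directions. Every coordinate of every point visited is then at most $\max(\sqrt t,\sqrt{\ln2})<1$ in magnitude, and the box is never left.

Otherwise, we use the discrete cosine basis of $\mathbb R^{\Ms}$, whose entries are at most $\sqrt{2/\Ms}$ in magnitude. Each coordinate of $c_b$ is a sum of independent terms $s_{b'}\theta_{b'}\cdot v$ with fixed vectors satisfying $|v|^2\le2p/\Ms$. A uniform unit vector in $p-1$ dimensions obeys $\E e^{\theta\cdot v}\le e^{|v|^2/[2(p-1)]}$. The sum is therefore sub-Gaussian, with variance parameter at most $4\ln(B+1)/\Ms\le4\ln(\Ms)/\Ms$. By the maximal inequality, the probability that some coordinate of some $c_b$ exceeds $\sqrt\eta/4$ in magnitude is at most
\[
2\Ms\exp\Big(-\frac{\eta\Ms}{128\ln\Ms}\Big)\le\frac2{\Ms}.
\]
If this happens, the learner stops and recommends the origin. Until then every probe lies in the box, because $\sqrt{2/\Ms}\le\sqrt\eta/4$. From~\eqref{eq:mtilde} we have $\tilde m(0)=0$ and $\E\|\tilde m\|^2\le\sum_b\E|\tilde y_b|^2/a\le n$. By the Cauchy--Schwarz inequality, stopping reduces the gain by at most $\sqrt{2n/\Ms}\le\sqrt2$.
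\end{proof}

Unlike theorem~\ref{thm:main}, the bounds~\eqref{eq:elementary} and~\eqref{eq:probe} contain no unspecified constant. Consider 35 settings with $\eta_k\ge4$ and noise $\sigma=0.3$. Five rounds of seven sequences gain at least $3.5$ standard deviations, while no learner can gain more than $5.7$ in 35 sequences.

\subsection{Training sets and repeated measurements}

GP learners are usually started from a training set spread over the parameter space. In high dimensions such points are almost uncorrelated~\cite{Hvarfner}, and the best of them lies at most $\sqrt{2\ln n}$ above the mean in expectation. Fitting a model to them does not change this order.

\begin{proposition}\label{prop:random}
Suppose that $n\ge2$ points are drawn independently and uniformly from $\mathcal X$, and that $\min(\eta,1)\Ms\ge180\ln n$. Every recommendation based on their results has gain at most $4\sqrt{\ln(2n)}+1$.
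\end{proposition}

\begin{proof}
The squared difference of two uniform variables on $[0,1]$ has mean $1/6$. By Hoeffding's inequality, all squared distances between the points are at least $\eta\Ms/12$, except with probability at most $n^2e^{-\Ms/72}\le n^{-1/2}$. By~\eqref{eq:elementary}, exceptional designs contribute at most 1 to the gain.

For any other design, each $x$ has $K(x,z_j)\le e^{-\eta\Ms/96}\le1/n$ for all but at most one $j$. Hence $\sum_jK(x,z_j)\le2$. The off-diagonal entries of $\Kmat$ are at most $n^{-4}$, so $\Kmat\succeq I/2$. Now $m_n(x)=\sum_j\alpha_jK(x,z_j)$, where $\alpha$ is normal with covariance $(\Kmat+\sigma^2I)^{-1}\preceq2I$. Therefore $\E\sup_x m_n(x)\le2\E\max_j|\alpha_j|\le4\sqrt{\ln(2n)}$.
\end{proof}

For large $\Ms$, a uniform training set of $2\Ms$ sequences thus gains $O(\sqrt{\ln\Ms})$, whereas orthogonal probing gains about $\sqrt{\kappa\Ms}$ with half as many. The training sets in~\cite{Barker} were generated by Differential Evolution, which is adaptive. They fall under theorem~\ref{thm:main}(i), but not under proposition~\ref{prop:random}.

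Another common practice is to average $r>1$ repeats of each measurement. This gives $n/r$ measurements with noise variance $\sigma^2/r$. Equation~\eqref{eq:max} implies $\kappa(\sigma^2/r)<r\kappa(\sigma^2)$, because
\[
\frac{u}{(1+\sigma^2/r)e^u-1}=\frac{ru}{r(e^u-1)+\sigma^2e^u}<\frac{ru}{(1+\sigma^2)e^u-1}\qquad(u>0).
\]
By theorem~\ref{thm:main}, every learner that repeats each measurement $r$ times is therefore strictly suboptimal at leading order when $n\le\Ms$, at any fixed noise level.

Repeats do extend the guarantee to larger budgets. For $n=r\Ms$, under either condition on $\eta$, theorem~\ref{thm:main} gives
\[
\sqrt{\Ms\,\kappa(\sigma^2/r)}-C\sqrt{\ln\Ms}\;\le\;G_n\;\le\;\sqrt{r\Ms\,\kappa(\sigma^2)}+Cn^{5/12}\ell^{1/12}.
\]
The ratio of the leading terms tends to one as $\sigma\to\infty$ at fixed $r$. In general a gap remains.

\section{Conclusion}

We have found the fastest rate at which a learner can improve a noisy experiment in the GP model with many sensitive settings. Each sequence is worth $\kappa$ in squared gain, and a simple learner achieves this without a training set. The same constant limits the gradient information in any design of measurements.

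The result also quantifies the value of reducing noise. Since $\kappa\approx1-\sqrt2\,\sigma$ for weak noise, fluctuations of only a tenth of the spread of the cost raise the required number of sequences by about 16\%. For strong noise, the number of sequences is proportional to $e\sigma^2$.

Several limitations remain. We have not shown that a larger BEC is produced in any apparatus. The model assumes known length scales and Gaussian noise of constant variance, and it does not describe the plateau on which no atoms are detected. The error term in theorem~\ref{thm:main}(i) is not small for a few tens of settings, where~\eqref{eq:elementary} and~\eqref{eq:probe} should be used instead. Finally, our bounds match only for $n\le\Ms$, whereas the GP optimizations of~\cite{Barker} used about $3M$ sequences including training. The exact noisy optimum for such budgets is not determined here.

\appendix

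\section{Further detail on the gradient information}
\label{app:info}

We prove theorem~\ref{thm:info}. The symbol $\circ$ denotes the entrywise product of matrices, which preserves positive semidefiniteness by Schur's theorem. We use Oppenheim's inequality~\cite{Oppenheim,Horn}: for positive semidefinite matrices $A$ and $R$,
\[
\det(A\circ R)\ge\det A\,\prod_jR_{jj}.
\]
We write $g(u)=ue^{-u}$. This function is increasing and concave on $[0,1]$, and has its maximum at $u=1$.

\subsection{Reduction to a trace inequality}

After a translation, the points $c_i$ lie in a linear subspace $U$ of dimension at most $B-1$. By~\eqref{eq:bessel}, $\sum_i(\partial_ew_i(c))^2\le1$ for each point $c$ and unit vector $e$. The components of the gradients along $U$ therefore contribute at most $B(B-1)$.

For the other components, write $x=x^\parallel+x^\perp$ with $x^\parallel\in U$ and $x^\perp\in U^\perp$. Expanding $\exp(x^\perp\cdot x'^\perp)$ shows that $H$ embeds isometrically in $\bigoplus_{k\ge0}H\otimes(U^\perp)^{\otimes k}$ by
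\[
\phi(x)\mapsto\bigoplus_{k\ge0}\frac{e^{-|x^\perp|^2/2}}{\sqrt{k!}}\;\phi(x^\parallel)\otimes(x^\perp)^{\otimes k}.
\]
Let $\Pi$ project onto the summand $k=1$. For $c\in U$ and $e\in U^\perp$, the derivative $\partial_e\phi(c)$ maps to $\phi(c)\otimes e$, which lies in that summand. The squared length of the component of $\nabla w_i(c_i)$ in $U^\perp$ is thus at most $\|\Pi w_i\|^2$.

Split $\Kmat=\Kmat_0+\Kmat_1+\Kmat_{\ge2}$ into the Gram matrices of the corresponding summands. By~\eqref{eq:bessel} and $\Kmat_0\succeq0$,
\[
\sum_i\|\Pi w_i\|^2=\Tr\Kmat_1(\Kmat+\sigma^2I)^{-1}\le\Tr S(S+N)^{-1},
\qquad S=\frac{\Kmat_1}a,\quad N=\frac{\Kmat_{\ge2}+\sigma^2I}a .
\]
It suffices to prove that
\begin{equation}
\Tr S(S+N)^{-1}\le\kappa n.
\label{eq:trace}
\end{equation}

We record the structure of these matrices. Put $D=\sigma^2/a$ and $u_j=|z_j^\perp|^2$. Then
\[
N=S\circ R+DI,\qquad R_{ij}=\sum_{k\ge1}\frac{(z_i^\perp\cdot z_j^\perp)^k}{(k+1)!},
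\]
and $R\succeq0$. The diagonal entries are
\[
S_{jj}=\kappa\,\frac{g(u_j)}{g(t)},\qquad N_{jj}=\nu(u_j),\qquad \nu(u)=\frac{1+\sigma^2-(1+u)e^{-u}}a .
\]
Since $\nu'=g/a$, the function $\nu$ is increasing, and is convex on $[0,1]$. It satisfies $\nu(0)=D$, $\nu(t)=t$ and $\nu'(t)=\kappa$. Its tangent at $t$ gives
\begin{equation}
\nu(v)\ge\kappa v+t^2\qquad(0\le v\le1).
\label{eq:tangent}
\end{equation}

We also need the inequality
\begin{equation}
D/t\ge te^{\kappa^2}.
\label{eq:D}
\end{equation}
To see this, note that
\[
\frac Dt=\frac{1-\kappa e^t}{t^2}=\int_0^1e^{-\kappa s}\,se^s\,\mathrm ds .
\]
The measure $se^s\,\mathrm ds$ on $[0,1]$ has mass 1 and mean $e-2$, so Jensen's inequality gives $D/t\ge e^{-(e-2)\kappa}$. On the other hand,
$\ln t+\kappa^2\le-\kappa(1-\kappa/2+\kappa^2/3)\le-13\kappa/16$. Since $13/16>e-2$, this proves~\eqref{eq:D}.

\subsection{From the trace to a determinant}

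Let $\bar N$ be obtained from $N$ by lowering every eigenvalue above 1 to 1. Then $0\prec\bar N\preceq N$, and so
\begin{equation}
n-\Tr S(S+N)^{-1}\ge\Tr\bar N(S+\bar N)^{-1}.
\label{eq:bar}
\end{equation}
For $\beta>0$ we have $1/\beta+t\ge(1+t)^2/(\beta+t)$. Apply this to the eigenvalues of $S+\bar N$ and take the trace against $\bar N$:
\[
\Tr\bar N(S+\bar N)^{-1}+t\Tr\bar N\ge(1+t)^2\Tr\bar N(S+tI+\bar N)^{-1}=(1+t)^2\sum_{i=1}^n\frac{\rho_i}{1+\rho_i}.
\]
Here the $\rho_i$ are the eigenvalues of $(S+tI)^{-1}\bar N$. They lie in $(0,1/t]$, because $\bar N\preceq I$. On that interval,
\[
(1+t)^2\frac\rho{1+\rho}\ge t(1+t)+t\ln\frac\rho t .
\]
Indeed, the two sides agree at $\rho=t$, and their difference has derivative $(\rho-t)(1-t\rho)/(1+\rho)^2$ with respect to $\ln\rho$.

Define $\gamma(y)=\ln g(\min(y,1))$, so that $\Tr\gamma(N)=\ln\det\bar N-\Tr\bar N$. Summing over $i$ gives
\begin{equation}
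\Tr\bar N(S+\bar N)^{-1}\ge nt+t\big[\Tr\gamma(N)-\ln\det(S+tI)-n\ln g(t)\big].
\label{eq:bracket}
\end{equation}
By~\eqref{eq:bar} and $t=1-\kappa$, inequality~\eqref{eq:trace} follows if the bracket is non-negative.

\subsection{Bounding the determinant}

We reduce $N$ to a matrix to which Oppenheim's inequality applies. Define $q_j\in[0,1]$ by
\[
g(q_j)=g(t)(S_{jj}+t)=\kappa g(u_j)+tg(t).
\]
This is possible because the right side is an average of values of $g$. Put $v_j=\min(u_j,1)$. Then $g(u_j)\le g(v_j)$, and concavity gives $g(q_j)\le g(\kappa v_j+t^2)$. Hence $q_j\le\kappa v_j+t^2$.

This bound has two consequences. By~\eqref{eq:tangent}, $q_j\le\nu(v_j)\le N_{jj}$. Also $q_j\le\kappa+t^2=t+\kappa^2$, so~\eqref{eq:D} gives
\[
q_j=e^{q_j}g(t)(S_{jj}+t)\le te^{\kappa^2}(S_{jj}+t)\le(D/t)(S_{jj}+t).
\]
Since $D\le\nu(t)<1$, the numbers $\hat q_j=\max(q_j,D)$ lie in $(0,1]$ and satisfy
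\begin{equation}
D\le\hat q_j\le N_{jj},\qquad \hat q_j-D\le(D/t)S_{jj},\qquad g(\hat q_j)\ge g(t)(S_{jj}+t).
\label{eq:qhat}
\end{equation}

Choose $\lambda_j\in[0,1]$ with $\lambda_j^2(N_{jj}-D)=\hat q_j-D$, and let $\Lambda=\operatorname{diag}(\lambda_j)$. With $V=S\circ R$, define $N'=\Lambda V\Lambda+DI$, whose diagonal entries are the $\hat q_j$. The matrix $\Lambda V\Lambda$ has the same eigenvalues as $V^{1/2}\Lambda^2V^{1/2}\preceq V$. The ordered eigenvalues of $N'$ are therefore at most those of $N$. As $\gamma$ is non-decreasing and $\gamma(y)\ge\ln y-y$,
\begin{equation}
\Tr\gamma(N)\ge\ln\det N'-\sum_j\hat q_j .
\label{eq:reduce}
\end{equation}

Next, $\lambda_j^2R_{jj}\le D/t$. This follows from~\eqref{eq:qhat} when $u_j>0$, and from $R_{jj}=0$ when $u_j=0$. The matrix
\[
R'=\Lambda R\Lambda+\operatorname{diag}\Big(\frac{D-t\lambda_j^2R_{jj}}{S_{jj}+t}\Big)
\]
is thus positive semidefinite, and $N'=(S+tI)\circ R'$. Oppenheim's inequality gives
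\[
\det N'\ge\det(S+tI)\prod_j\frac{\hat q_j}{S_{jj}+t}.
\]
Combining this with~\eqref{eq:reduce} and~\eqref{eq:qhat}, we obtain
\[
\Tr\gamma(N)-\ln\det(S+tI)\ge\sum_j\ln\frac{g(\hat q_j)}{S_{jj}+t}\ge n\ln g(t).
\]
The bracket in~\eqref{eq:bracket} is non-negative, which proves theorem~\ref{thm:info}. \qed

\section{Further detail on the limit for adaptive learners}
\label{app:adaptive}

We prove theorem~\ref{thm:main}(i). An arbitrary learner need not follow gradients. We show that its posterior mean is nevertheless controlled by gradients along a path, to which theorem~\ref{thm:info} applies.

If $n<\ell$, the claim follows from~\eqref{eq:elementary}. Otherwise put $B=\lceil(n/\ell)^{1/6}\rceil$, and divide the sequences into consecutive blocks $I_1,\dots,I_B$ of size at most $2n/B$. Define
\[
h_b=\sum_{i\in I_b}Z_iw_i,\qquad Q=\max_b\|h_b\|,
\]
so that $m_n=\sum_bh_b$. By~\eqref{eq:bessel}, $\|h_b\|^2\le\sum_{i\in I_b}Z_i^2$. Gaussian concentration then gives
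\begin{equation}
\E Q\le\sqrt{2n/B}+\sqrt{2\ln B}.
\label{eq:Q}
\end{equation}

\subsection{Constructing a path}

For a subspace $U\subset\mathbb R^M$, let $P_U$ project $H$ onto the closed span of $\{\phi(z):z\in U\}$. If $x_U$ is the orthogonal projection of $x$ on $U$, then
\[
P_U\phi(x)=e^{-|x-x_U|^2/2}\phi(x_U),
\]
because both sides have the same inner product with $\phi(z)$ for every $z\in U$.

We build nested subspaces by the greedy argument of weak regularity lemmas~\cite{Frieze,Schrijver}. Set $U_0=\{0\}$ and fix a dense sequence in $\mathcal X$. After block $b$, start with $U=U_{b-1}$. While some $x$ in the sequence satisfies
\[
|\langle h_b,(I-P_U)\phi(x)\rangle|>\|h_b\|/B,
\]
enlarge $U$ to contain the first such $x$. The vector $(I-P_U)\phi(x)$ has norm at most 1, and lies in the range of the new projection while being orthogonal to the old range. Each step therefore increases $\|P_Uh_b\|^2$ by more than $\|h_b\|^2/B^2$, and there are at most $B^2$ steps. Call the result $U_b$. It has dimension at most $B^3$ and is determined by the first $b$ blocks.

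Let $x_b$ be the projection of the recommendation $\hat x$ on $U_b$. Put $r_b=|\hat x-x_b|^2$ and $d_b=x_b-x_{b-1}$, so that $|d_b|^2=r_{b-1}-r_b$. By construction and continuity,
\begin{equation}
|h_b(\hat x)-e^{-r_b/2}h_b(x_b)|\le Q/B.
\label{eq:regular}
\end{equation}

\subsection{Expanding along the path}

Let $c,d\in\mathbb R^M$ and $\delta=|d|^2$. The orthogonal projection of $\phi(c+d)$ on the span of $\phi(c)$ and $d\cdot\nabla\phi(c)$ is $e^{-\delta/2}[\phi(c)+d\cdot\nabla\phi(c)]$. The remainder has squared norm
\[
1-(1+\delta)e^{-\delta}\le2(1-e^{-\delta/2})^2 .
\]
This inequality holds at $\delta=0$, and the comparison of derivatives reduces to $\delta\le2(e^{\delta/2}-1)$. Taking $c=x_{b-1}$ and $d=d_b$, we find
\[
e^{-r_b/2}h_b(x_b)\le|h_b(x_{b-1})|+e^{-r_{b-1}/2}|d_b|\,|\nabla h_b(x_{b-1})|+\sqrt2\,\big(e^{-r_b/2}-e^{-r_{b-1}/2}\big)Q .
\]
On summing over $b$, the last terms telescope to at most $\sqrt2\,Q$. Moreover,
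\[
\sum_be^{-r_{b-1}}|d_b|^2\le\int_0^\infty e^{-r}\,\mathrm dr=1 .
\]
The Cauchy--Schwarz inequality and~\eqref{eq:regular} now give
\[
m_n(\hat x)\le(1+\sqrt2)Q+\sum_b|h_b(x_{b-1})|+\Big(\sum_b|\nabla h_b(x_{b-1})|^2\Big)^{1/2}.
\]

Each $x_{b-1}$ lies in the ball of radius $L$ in $U_{b-1}$. Before block $b$ begins, choose a net $\mathcal N_b$ that covers this ball to within $1/B$ and has at most $(1+2LB)^{B^3}$ points. The total number of pairs $(b,c)$ with $c\in\mathcal N_b$ is at most $e^\Gamma$, where $\Gamma=3B^3\ell$. Let $c_b\in\mathcal N_b$ be nearest to $x_{b-1}$. The Lipschitz bounds on $h_b$ and $\nabla h_b$ show that replacing $x_{b-1}$ by $c_b$ costs at most $(1+\sqrt3)Q$. Hence
\begin{equation}
m_n(\hat x)\le6Q+\sum_b|h_b(c_b)|+\Big(\sum_b|\nabla h_b(c_b)|^2\Big)^{1/2}.
\label{eq:path}
\end{equation}

\subsection{Controlling the fluctuations}

We use the method of mixtures~\cite{Pena}. Let the vectors $v_i$ be known before $Z_i$, with $A=\sum_iv_iv_i^{\mathsf T}\preceq I$, and put $\xi=\sum_iZ_iv_i$. For each fixed $\theta$, the variable $\exp(\theta\cdot\xi-\frac12\theta^{\mathsf T}A\theta)$ has mean 1. Averaging it over $\theta\sim N(0,\lambda I)$ gives
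$\det(I+\lambda A)^{-1/2}\exp[\frac12\xi^{\mathsf T}(\lambda^{-1}I+A)^{-1}\xi]$. It follows that, for every $\lambda>0$,
\begin{equation}
\E\exp\Big\{\frac{\lambda}{2(1+\lambda)}\Big[|\xi|^2-(1+\lambda)\sum_i|v_i|^2\Big]\Big\}\le1 .
\label{eq:mixture}
\end{equation}

Condition on the data before block $b$ and fix $c\in\mathcal N_b$. By~\eqref{eq:bessel}, we may apply~\eqref{eq:mixture} with $v_i=\nabla w_i(c)$ for $i\in I_b$. Summing over all pairs $(b,c)$ and using Jensen's inequality gives
\[
\E\max_{b,c}\Big[|\nabla h_b(c)|^2-(1+\lambda)\sum_{i\in I_b}|\nabla w_i(c)|^2\Big]\le\frac{2(1+\lambda)\Gamma}\lambda .
\]
Theorem~\ref{thm:info} holds for every outcome, so $\sum_b\sum_{i\in I_b}|\nabla w_i(c_b)|^2\le\kappa n+B^2$. Consequently,
\[
\E\sum_b|\nabla h_b(c_b)|^2\le\min_{\lambda>0}\,(1+\lambda)\Big(\kappa n+B^2+\frac{2B\Gamma}\lambda\Big)
=\Big(\sqrt{\kappa n+B^2}+\sqrt{2B\Gamma}\Big)^2 .
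\]
The same argument applies with the scalars $v_i=w_i(c)$ and $\lambda=1$. Since $\sum_iw_i(c)^2\le1$, it gives $\E\max_{b,c}h_b(c)^2\le2+4\Gamma$.

Taking the expectation of~\eqref{eq:path} and using~\eqref{eq:Q}, we conclude that
\[
\E f(\hat x)\le\sqrt{\kappa n}+B+\sqrt{2B\Gamma}+B\sqrt{2+4\Gamma}+6\,\E Q
\le\sqrt{\kappa n}+C\big(B^{5/2}\sqrt\ell+\sqrt{n/B}\big).
\]
With our choice of $B$, both error terms are at most a constant times $n^{5/12}\ell^{1/12}$. \qed

\begin{thebibliography}{99}
\bibitem{Wigley} Wigley P B \textit{et al} 2016 Fast machine-learning online optimization of ultra-cold-atom experiments \textit{Sci. Rep.} \textbf{6} 25890
\bibitem{Tranter} Tranter A D \textit{et al} 2018 Multiparameter optimisation of a magneto-optical trap using deep learning \textit{Nat. Commun.} \textbf{9} 4360
\bibitem{Barker} Barker A J, Style H, Luksch K, Sunami S, Garrick D, Hill F, Foot C J and Bentine E 2019 Applying machine learning optimization methods to the production of a quantum gas, arXiv:1908.08495
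\bibitem{Vendeiro} Vendeiro Z \textit{et al} 2022 Machine-learning-accelerated Bose-Einstein condensation \textit{Phys. Rev. Research} \textbf{4} 043216
\bibitem{Milson} Milson N \textit{et al} 2023 High-dimensional reinforcement learning for optimization and control of ultracold quantum gases, arXiv:2308.05216
\bibitem{Anton} Anton O \textit{et al} 2023 Review and experimental benchmarking of machine learning algorithms for efficient optimization of cold atom experiments, arXiv:2312.13397
\bibitem{Srinivas} Srinivas N, Krause A, Kakade S and Seeger M 2010 Gaussian process optimization in the bandit setting: no regret and experimental design \textit{Proc. ICML}
\bibitem{Wuthrich} W\"uthrich M, Sch\"olkopf B and Krause A 2021 Regret bounds for Gaussian-process optimization in large domains, arXiv:2104.14113
\bibitem{Muller} M\"uller S, von Rohr A and Trimpe S 2021 Local policy search with Bayesian optimization \textit{Proc. NeurIPS}
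\bibitem{Wu} Wu K, Kim K, Garnett R and Gardner J R 2023 The behavior and convergence of local Bayesian optimization \textit{Proc. NeurIPS}, arXiv:2305.15572
\bibitem{Rohr} von Rohr A, Vernade C and Fiedler C 2026 A frequentist analysis of convergence and regret in local Bayesian optimization, arXiv:2612.31563
\bibitem{Benning} Benning F and D\"oring L 2026 Gradient span algorithms make predictable progress in high dimension \textit{J. Mach. Learn. Res.} \textbf{27}, arXiv:2410.09973
\bibitem{Rasmussen} Rasmussen C E and Williams C K I 2006 \textit{Gaussian Processes for Machine Learning} (MIT Press)
\bibitem{Subag} Subag E 2021 Following the ground states of full-RSB spherical spin glasses \textit{Commun. Pure Appl. Math.} \textbf{74} 1021
\bibitem{RFD} Benning F and D\"oring L 2024 Random function descent \textit{Proc. NeurIPS}
\bibitem{Hvarfner} Hvarfner C, Hellsten E O and Nardi L 2024 Vanilla Bayesian optimization performs great in high dimensions, arXiv:2402.02229
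\bibitem{Oppenheim} Oppenheim A 1930 Inequalities connected with definite Hermitian forms \textit{J. London Math. Soc.} \textbf{5} 114
\bibitem{Horn} Horn R A and Johnson C R 2013 \textit{Matrix Analysis} 2nd edn (Cambridge University Press) section 7.8
\bibitem{Frieze} Frieze A and Kannan R 1999 Quick approximation to matrices and applications \textit{Combinatorica} \textbf{19} 175
\bibitem{Schrijver} Schrijver A 2012 Low rank approximation of polynomials, arXiv:1211.3569
\bibitem{Pena} de la Pe\~na V H, Lai T L and Shao Q-M 2009 \textit{Self-Normalized Processes} (Springer)
\end{thebibliography}

\end{document}
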